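\documentclass[12pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\E}{\mathbb{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}
\title{Bayesian Elicitation from Many Candidates}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A decision-maker selects among privately informed candidates who send costly messages. She cannot commit to a selection, but she can commit to see only a garbling of what they send. We show that this is as good as full commitment, for any number of independent candidates and any constraint on who may be selected, provided each candidate is \emph{compressible}: if his incentives support some differences in the treatment of his types, they also support smaller ones. Single-crossing signaling, fixed lying costs and hard evidence all qualify. For convex signaling technologies the condition is also necessary, and we find the corresponding exact condition for prizes that come in degrees.
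\end{abstract}

\noindent\textbf{JEL Classifications:} C72; D82; D83

\section{Introduction}

A firm has one vacancy and several applicants. Each applicant (a sender) knows his own merit, wants the job, and can take costly steps to look better than he is. The firm (the receiver) would like to commit to a hiring rule, because a rule that rewards good-looking files only modestly gives applicants less reason to distort them. Often she cannot. Once she has read the files, she hires whoever looks best.

She may still be able to control what she reads. Whitmeyer (2019) calls this \emph{opacity design}: the receiver commits to observe a garbling of the messages and then acts as she pleases. He proves that with two actions this is as good as commitment to actions, whatever the senders' preferences, and shows by example that the result can fail with three.

Hiring and admissions, two of his motivating applications, have two actions only if each candidate is considered in isolation. When $n$ candidates compete for scarce places, the receiver has up to $2^n$ actions. Can information design still replace mechanism design? And if the number of actions does not decide the matter, what does?

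The two-action argument shows that \emph{every} optimal rule is obedient, because a receiver who overrules one of two recommendations ends up ignoring the senders. This is false when candidates compete. Take two applicants, each good ($G$, worth $1$ to the firm) or bad ($B$, worth $-1$), independently and with equal probability. A vacancy is worth $0$. The job is worth $1$ to an applicant, and a false claim about his type costs him $1/4$. Being good can therefore raise his chance of the job by at most $1/4$, which bounds the firm's payoff by $1/4$. Both rules below make honesty optimal and attain this bound. Each entry lists the probabilities of hiring applicants 1 and 2.
\[
\begin{array}{c|cccc}
 & (G,G) & (G,B) & (B,G) & (B,B)\\ \hline
\text{Rule I} & (0,0) & (\frac12,0) & (0,1) & (0,\frac12)\\[2pt]
\text{Rule II} & (\frac14,\frac12) & (\frac14,\frac14) & (0,\frac12) & (0,\frac14)
\end{array}
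\]
Suppose a headhunter runs the rule and reports only its recommendation. Under Rule I, ``hire nobody'' means that applicant 1 is good with probability $3/4$, so the firm disobeys. Under Rule II, ``hire nobody'' is bad news about both applicants, and the firm follows all three recommendations. Yet each type of each applicant has the same chance of the job under the two rules.

The first main result, Theorem \ref{thm:main}, shows that a repair of this kind exists in general. \emph{In every allocation problem with compressible senders, opacity design equals commitment.} There may be any number of heterogeneous senders and any constraint on the set selected. Compressibility is a property of one sender's message costs alone. Proposition \ref{prop:classes} establishes it for single-crossing signaling, which includes the costs of Spence (1973) and Kartik (2009), as well as for fixed lying costs and hard evidence.

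The proof has two ideas. Among the optimal rules that look the same to the senders, we choose one of maximal entropy. Under that rule, any act of disobedience compresses every sender's chances of selection. The receiver could have committed to that compression in the first place, so it cannot benefit her.

The second main result, Theorems \ref{thm:converse} and \ref{thm:graded}, shows that the condition is exact for senders with convex sets of implementable outcomes. Any sender with finitely many messages of finite cost is of this kind once he can divide his effort among them. For such senders we obtain a complete classification.

\begin{center}
\begin{tabular}{l|l}
Class of decision problems & Opacity equals commitment throughout the class\\ \hline
Two actions & always (Whitmeyer, 2019)\\
Each sender is selected or not & if and only if senders are compressible\\
Prizes come in degrees & if and only if senders are ordinal
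\end{tabular}
\end{center}

\noindent An ordinal sender is one whose differences in treatment can be stretched as well as compressed. Lying costs are typically compressible but not ordinal. For them, what matters is that each \emph{sender} faces two outcomes, however many actions the receiver has.

Finally, we study fact-finding before the game. Confidential fact-finding about each candidate never hurts a receiver who designs opacity. Public fact-finding can hurt her, even with two actions.

\subsection{Discussion of Assumptions}

\subsubsection{The Environment}
Types are independent, and a sender's type affects only the value of selecting him. These are the usual assumptions in allocation without transfers. The two-action theorem needs neither of them, so it is not a special case of Theorem \ref{thm:main}.

\subsubsection{The Intermediary}
One intermediary sees all the messages and recommends a selection. A staffing firm or a screening algorithm could play this role. It has no information of its own, makes no payments, and has no authority over the decision. We study the equilibrium that is best for the receiver, both with and without commitment.

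\subsection{Related Work}

Whitmeyer (2019) is the closest paper. Perez-Richet and Skreta (2022, 2024) and Augias and Perez-Richet (2023) also implement optimal rules through information, for a decision-maker who accepts or rejects. Li and Qiu (2023) study allocation among many agents who signal at a cost, assuming commitment. Frankel and Kartik (2022) and Ball (2025) study manipulable data under quadratic loss, where commitment does have value. Theorem \ref{thm:graded} identifies a general property of costs that produces a gap under quadratic loss.

A second literature finds that commitment has no value when messages are hard evidence: see Glazer and Rubinstein (2004, 2006), Sher (2011), Hart, Kremer and Perry (2017) and, for many agents, Ben-Porath, Dekel and Lipman (2019). Our receiver's payoff has the form used in the last of these. Those papers need no garbling, but evidence is free to those who have it. Hancart (2025) gives a general sufficient condition, also without a garbling. In our classification, evidence belongs to the ordinal class. The sufficiency half of Theorem \ref{thm:graded} adapts ideas from this literature, and we claim little novelty for it. The contributions here are the equivalence for costly messages and the two converses.

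Technically, we work with interim allocation rules, as in Border (1991). Gershkov, Goeree, Kushnir, Moldovanu and Shi (2013), following Gutmann, Kemperman, Reeds and Shepp (1991), obtain a monotone rule with given interim probabilities by minimizing a convex function. They need monotonicity of each agent's own allocation. We need it for the probability of \emph{every action} in \emph{every} sender's interim allocation, and entropy delivers this. The logit form of entropy maximizers is standard; Dughmi, Hartline, Kleinberg and Niazadeh (2017) use it in mechanism design. Lemma \ref{lem:separation} is in the spirit of the invariance criteria of Ouhabaz (1996), and the proof of Proposition \ref{prop:classes} uses a least-cost construction like that of Riley (1979).

\section{The Model}

There are a receiver and $n$ senders. Sender $i$ privately observes his type $\theta_i$ in a finite set $\Theta_i$. Types are independent, with full-support priors $\mu_i$ and joint prior $\mu$. The senders simultaneously choose messages $m_i\in M_i$ at costs $c_i(m_i,\theta_i)\in[0,\infty]$. Every type has a message that costs zero, and an infinite cost marks an unavailable message.

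The receiver chooses an action $a$ from a finite set $A$. It gives sender $i$ a prize $x_i(a)\in[0,1]$. Sender $i$'s payoff is $x_i(a)-c_i(m_i,\theta_i)$.\footnote{A positive, type-dependent value of the prize can be absorbed into the cost.} The receiver's payoff is
\[
u_R(a,\theta)=v_0(a)+\sum_{i=1}^n v_i(\theta_i)\,x_i(a),
\]
where $v_0,v_1,\dots,v_n$ are arbitrary real functions.

The problem is an \textbf{allocation problem} if $x_i(a)\in\{0,1\}$ for all $i$ and $a$. We then say that $a$ \emph{selects} $i$ when $x_i(a)=1$. Any family of selected sets is allowed. Examples include filling one job, admitting a class subject to quotas, funding projects from a budget, and choosing among public works that benefit different groups.

\subsection{Opacity Design and Commitment}

The receiver commits to a signal $\pi\colon\prod_iM_i\to\Delta(A)$ that recommends an action. Recommendations lose no generality, since any other garbling can be composed with her equilibrium response to it. A pair $(\sigma,\pi)$ is \textbf{incentive compatible} if the senders' strategies $\sigma$ form a Bayesian Nash equilibrium when recommendations are carried out. We take mixed strategies to have finite support.

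A pair induces a \textbf{rule} $\alpha\colon\prod_i\Theta_i\to\Delta(A)$. A rule is \textbf{obedient} if
\[
\sum_\theta\mu(\theta)\,\alpha(a|\theta)\,\bigl[u_R(a,\theta)-u_R(b,\theta)\bigr]\ge0\qquad\text{for all }a,b\in A.\tag{$O$}
\]
The \textbf{commitment payoff} $V^C$ is the supremum of the receiver's payoff over incentive compatible pairs. The \textbf{opacity design payoff} $V$ is the supremum over those whose rules are obedient. Clearly $V\le V^C$.

The \textbf{interim rule} of sender $i$ is $q_i(\theta_i)=\E[x_i(a)\mid\theta_i]$. The receiver's payoff from a rule is
\begin{equation}\label{eq:payoff}
\E[v_0(a)]+\sum_i\E\bigl[v_i(\theta_i)\,q_i(\theta_i)\bigr].
\end{equation}
It depends only on the distribution of the action and on the interim rules.

\subsection{Compressible Senders}

Consider one sender and drop the subscript. By independence, all his types face the same \textbf{schedule} $r\colon M\to[0,1]$, which gives his expected prize after each message. Let $Q\subseteq[0,1]^\Theta$ be the set of interim rules $\theta\mapsto\sum_m\sigma(m|\theta)r(m)$ generated by some schedule $r$ and some best response $\sigma$ to it. Let $Q^p\subseteq Q$ be those generated by pure best responses. Both sets depend only on his costs, and every incentive compatible pair has $q_i\in Q_i$.

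Call a function $f$ on $\Theta$ \emph{increasing in $q$} if $q(\theta)\ge q(\theta')$ implies $f(\theta)\ge f(\theta')$. An element $q'\in[0,1]^\Theta$ is a \textbf{compression} of $q$ if both $q'$ and $q-q'$ are increasing in $q$, that is,
\[
q(\theta)\ge q(\theta')\quad\Longrightarrow\quad 0\le q'(\theta)-q'(\theta')\le q(\theta)-q(\theta').
\]
By linear interpolation, this is the same as $q'=h\circ q$ for a nondecreasing, $1$-Lipschitz $h\colon[0,1]\to[0,1]$. A compression of a compression is a compression.

\begin{definition}
A sender is \textbf{compressible} if $Q^p$ contains every compression of every $q\in Q$. He is \textbf{ordinal} if $Q^p$ contains every $q'\in[0,1]^\Theta$ that is increasing in some $q\in Q$.
\end{definition}

Every ordinal sender is compressible. The next lemma turns rules into signals. The signal it constructs assigns a score to each message and bases its recommendation on the scores.

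\begin{lemma}\label{lem:scores}
Let $\beta$ be a rule with interim rules $q_i$. Suppose that $\beta(\cdot|\theta)$ depends on $\theta$ only through $(q_1(\theta_1),\dots,q_n(\theta_n))$, and that $q_i-\min q_i\in Q_i^p$ for every $i$. Then $\beta$ is induced by an incentive compatible pair in pure strategies. Moreover, any action that the signal can recommend after any message profile is also recommended on path.
\end{lemma}

The last sentence means that Bayes' rule determines all of the receiver's beliefs. If $\beta$ is obedient, we thus have a perfect Bayesian equilibrium with no appeal to off-path beliefs.

\section{Opacity Design = Commitment in Allocation Problems}

\begin{theorem}\label{thm:main}
Consider an allocation problem and an incentive compatible pair with interim rules $q_i^0$. Suppose that, for every $i$, all compressions of $q_i^0$ lie in $Q_i^p$. Then some incentive compatible pair with an obedient rule gives the receiver at least the same payoff.

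In particular, if all senders are compressible, then $V=V^C$.
\end{theorem}

The proof rests on a fact about rules that has nothing to do with incentives. Call a rule $\beta$ with interim rules $q_i$ \textbf{monotone} if, for all $i$, $a$ and $\theta_{-i}$, the function $\theta_i\mapsto\beta(a|\theta_i,\theta_{-i})$ is increasing in $q_i$ when $a$ selects $i$, and its negative is increasing in $q_i$ when $a$ does not. Rule II in the introduction is monotone and Rule I is not.

\begin{lemma}\label{lem:entropy}
In an allocation problem, for every rule $\alpha$ there is a monotone rule with the same interim rules and the same distribution of the action.
\end{lemma}

\begin{proof}
Suppose first that $\alpha(a|\theta)>0$ for all $a$ and $\theta$. Among the rules with the same interim rules and action distribution as $\alpha$, let $\beta$ maximize
\[
-\sum_\theta\mu(\theta)\sum_a\beta(a|\theta)\log\beta(a|\theta).
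\]
The maximizer is strictly positive, since otherwise moving toward $\alpha$ would raise the objective at an infinite rate. The remaining constraints are linear equalities, so the first-order conditions give multipliers $\kappa(a)$ and $\lambda_i(\theta_i)$ with
\begin{equation}\label{eq:logit}
\beta(a|\theta)=\frac{\exp\bigl(\kappa(a)+\sum_i\lambda_i(\theta_i)x_i(a)\bigr)}{\sum_{e\in A}\exp\bigl(\kappa(e)+\sum_i\lambda_i(\theta_i)x_i(e)\bigr)}.
\end{equation}
Fix $i$. If $x_i$ is constant on $A$, then $\beta$ does not depend on $\theta_i$. Otherwise, the derivative of (\ref{eq:logit}) with respect to $\lambda_i(\theta_i)$ is
\[
\beta(a|\theta)\Bigl(x_i(a)-\sum_e\beta(e|\theta)x_i(e)\Bigr).
\]
This is strictly positive if $a$ selects $i$ and strictly negative if not. Sum over the actions that select $i$ and average over $\theta_{-i}$, whose distribution does not depend on $\theta_i$. We find that $q_i(\theta_i)$ is a strictly increasing function of $\lambda_i(\theta_i)$. Hence $q_i(\theta_i)\ge q_i(\theta_i')$ implies $\lambda_i(\theta_i)\ge\lambda_i(\theta_i')$, and $\beta$ is monotone.

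For general $\alpha$, apply this to the mixture that puts weight $1-\varepsilon$ on $\alpha$ and weight $\varepsilon$ on a uniformly random action. Its interim rules rank types exactly as those of $\alpha$ do. Let $\varepsilon\to0$ along a subsequence on which the resulting rules converge. The limit has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
\emph{Step 1: choosing the rule.} Let $\mathcal P$ be the set of rules whose interim rule for each sender $i$ is a compression of $q_i^0$. It is compact and contains the rule induced by the given pair. Let $\beta$ maximize the receiver's payoff on $\mathcal P$, and let $q_i$ be its interim rules. By Lemma \ref{lem:entropy} and (\ref{eq:payoff}), we may take $\beta$ to be monotone.

\emph{Step 2: disobedience is a compression.} Fix actions $a\ne b$. Let $\beta'$ be the rule that follows $\beta$ but replaces $a$ by $b$, and let $q_i'$ be its interim rules. We claim that each $q_i'$ is a compression of $q_i$.

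Let $g_i^e(\theta_i)$ be the probability of action $e$ under $\beta$, given $\theta_i$. By monotonicity and independence, $g_i^e$ is increasing in $q_i$ if $e$ selects $i$, and $-g_i^e$ is increasing in $q_i$ if not. If $x_i(a)=x_i(b)$, then $q_i'=q_i$. If $a$ selects $i$ and $b$ does not, then
\[
q_i'=\sum_{e\ne a:\;x_i(e)=1}g_i^e\qquad\text{and}\qquad q_i-q_i'=g_i^a.
\]
If $b$ selects $i$ and $a$ does not, then
\[
q_i'=1-\sum_{e\ne a:\;x_i(e)=0}g_i^e\qquad\text{and}\qquad q_i-q_i'=-g_i^a.
\]
In each case both $q_i'$ and $q_i-q_i'$ are increasing in $q_i$, which proves the claim.

It follows that $\beta'\in\mathcal P$, so the receiver weakly prefers $\beta$ to $\beta'$. This is exactly inequality ($O$) for $a$ and $b$. Hence $\beta$ is obedient.

\emph{Step 3: implementation.} If $q_i(\theta_i)=q_i(\theta_i')$, monotonicity applies in both directions, so $\beta$ treats the two types identically. Thus $\beta$ depends on $\theta$ only through the interim values. Each $q_i-\min q_i$ is a compression of $q_i^0$ and so lies in $Q_i^p$. Lemma \ref{lem:scores} completes the proof.
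\end{proof}

The theorem also says how to solve the opacity design problem. Drop the $|A|(|A|-1)$ obedience constraints and solve the commitment problem. Then replace the solution by a monotone rule with the same interim rules and action distribution, which can be taken to be a limit of the logit rules (\ref{eq:logit}). Obedience follows automatically.

\subsection{Which Senders Are Compressible?}

Call a sender \textbf{single-crossing} if $\Theta\subset\mathbb R$, $M$ is an interval, and his costs satisfy two conditions.
\begin{itemize}
\item Each $c(\cdot,\theta)$ is finite and continuous, vanishes at some $b(\theta)$, is nonincreasing to the left of $b(\theta)$, and is nondecreasing to its right.
\item For $\tau<\theta$, the difference $c(m,\tau)-c(m,\theta)$ is strictly increasing in $m$.
\end{itemize}
The costs of Spence (1973), with or without a cap on education, have $b(\theta)=\min M$. The lying costs of Kartik (2009) have $b(\theta)=\theta$.

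\begin{proposition}\label{prop:classes}
The following senders are compressible.
\begin{enumerate}
\item[(i)] Single-crossing senders.
\item[(ii)] Senders with a fixed lying cost: $M=\Theta$ and $c(m,\theta)=k\,\one\{m\ne\theta\}$.
\item[(iii)] Senders with any hard-evidence structure: $c$ takes values in $\{0,\infty\}$. These senders are ordinal.
\end{enumerate}
\end{proposition}

Different senders in the same problem may belong to different classes. Class (ii) includes the sender in the Beer-Quiche game of Cho and Kreps (1987).

Classes (i) and (ii) are not ordinal in general. Any $q\in Q$ has $\max q-\min q\le\sup c$. So a sender with $\sup c<1$ is not ordinal unless every $q\in Q$ is constant.

In part (i), senders may pay large costs in equilibrium. If they pay none, we need no assumption on the cost functions at all.

\begin{corollary}\label{cor:free}
Consider any allocation problem. For every incentive compatible pair in which no sender incurs a cost on path, there is another such pair that has an obedient rule and is at least as good for the receiver.
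\end{corollary}

Thus a receiver who insists on mechanisms that induce no costly falsification never needs to commit to her selection, even when types and messages are multidimensional.

\section{The Limits of Opacity Design}

Call a sender \textbf{convex} if $Q^p$ is closed and convex. Then $Q=Q^p$, because a mixed best response is a mixture of pure best responses to the same schedule.

A sender is convex whenever $M$ is a compact convex subset of Euclidean space and each $c(\cdot,\theta)$ is finite and affine, as when he divides his time among finitely many tasks. Indeed, setting the schedule to zero at unused messages shows that $q\in[0,1]^\Theta$ lies in $Q^p$ if and only if some $s\in M^\Theta$ satisfies
\[
q(\theta)-c(s(\theta),\theta)\ge\max\bigl\{0,\;q(\theta')-c(s(\theta'),\theta)\bigr\}\qquad\text{for all }\theta,\theta'.
\]
These conditions define a compact convex set of pairs $(q,s)$.

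\begin{example}
A convex sender need not be compressible. Suppose he divides one unit of time among three tasks. The unit costs are $(0,0,\frac12)$ for type $L$ and $(0,1,\frac34)$ for type $H$. The interim rule $(q(L),q(H))=(\frac14,\frac34)$ is implemented by having $L$ do the second task and $H$ the third. Its compression $(0,\frac12)$ is not implementable. To deter $L$, type $H$ would have to spend all his time on the third task, and a prize of $\frac12$ does not cover his cost.
\end{example}

\subsection{Compressibility Is Necessary}

A \emph{verifiable} sender has $M=\Theta$ and an infinite cost of lying.

\begin{theorem}\label{thm:converse}
Fix a convex sender who is not compressible, and any full-support prior over his types. There is an allocation problem, with all other senders verifiable, in which $V<V^C$.
\end{theorem}

Together with Theorem \ref{thm:main}, this shows that a convex sender is compressible if and only if opacity design equals commitment in every allocation problem he shares with compressible senders.

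The idea is as follows. Without compressibility, there is an interim rule in which one gap cannot be narrowed. For suitable values, the optimal rule keeps this gap open although the receiver would like to close it. We choose the other senders so that one recommendation tells her on which side of the gap the sender lies. She then disobeys.

\subsection{Prizes That Come in Degrees}

Now allow any prizes $x_i(a)\in[0,1]$.

\begin{theorem}\label{thm:graded}
\begin{enumerate}
\item[(i)] If all senders are ordinal, then $V=V^C$.
\item[(ii)] Fix a convex sender who is not ordinal, and any full-support prior over his types. There is a problem in which he is the only sender, $A\subset[0,1]$, $x(a)=a$, the receiver has quadratic loss, and $V<V^C$.
\end{enumerate}
\end{theorem}

A sender with at least two types and a fixed lying cost $k\in(0,1)$ illustrates the difference between the two classes of problems. He is convex and compressible but not ordinal. Commitment has no value in any allocation problem among such senders, but it has value against a single one of them when the prize is graded.

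The reason lies in Step 2 above. A selected sender cannot be given more and a rejected sender cannot be given less, so overruling a monotone rule can only weaken incentives. With a graded prize, the receiver can answer good news with a still larger prize. This stretches the interim rule, which only an ordinal sender is sure to tolerate.

\section{The Rewards to Fact-Finding}

Suppose that before the game the receiver observes a record $y_i$ about each sender. It is drawn from a finite set according to an experiment $\zeta_i(\cdot|\theta_i)$, independently across senders. Her signal may depend on the records, and she must be willing to obey it given what she knows of them. Fact-finding is \emph{confidential} if each sender sees only his own record, and \emph{public} if everyone sees all the records.

\begin{proposition}\label{prop:learning}
In an allocation problem with compressible senders, confidential fact-finding never lowers the opacity design payoff.
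\end{proposition}

Public fact-finding is different.

\begin{example}
A firm must hire one of two applicants. Applicant 1 is worth $0$ or $2$, and applicant 2 is worth $1$ or $3$. All four combinations are equally likely, and each applicant has a fixed lying cost of $1/2$. The first-best rule hires applicant 1 only at the profile $(2,1)$. Its interim rules are $(0,\frac12)$ and $(\frac12,1)$, so honesty is optimal. The rule is obedient, and $V=9/4$.

Now reveal applicant 2's worth publicly. If it is $3$, the firm gets $3$. If it is $1$, she gets $1+\frac12(q_1(2)-q_1(0))\le5/4$. Her expected payoff is at most $17/8<9/4$.
\end{example}

Whitmeyer (2019, Section 5) proves that public information cannot hurt in two-action games with one sender, and remarks that the same holds with several. The example shows that the remark needs qualification. The receiver cannot always reuse her old signal, because the news changes what the senders believe about each other. Under confidentiality it does not.

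\section{Discussion}

A receiver choosing among competing candidates can obtain her full commitment payoff through control of information alone. This holds under any constraint on the selection and for the standard models of costly signaling. Optimal mechanisms for these problems can therefore be read as advice from an intermediary, provided they are put in monotone form. For convex senders, we have also located exactly where this reading stops being valid.

Our converses do not cover non-convex senders, for whom we prove only sufficiency. We have also relied on independence, both in Lemma \ref{lem:entropy} and in describing each sender by a single schedule. The case of correlated types with many actions remains open.

\appendix
\section{Omitted Proofs}

\subsection{Lemma \ref{lem:scores} Proof}
For each $i$, take a schedule and a pure best response $s_i$ that generate $q_i-\min q_i$. Lower the schedule to zero at every message that $s_i$ does not use, and then add $\min q_i$ at all messages. Call the result $r_i$. Then $s_i$ is a best response to $r_i$, we have $r_i\circ s_i=q_i$, and every value of $r_i$ is a value of $q_i$.

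Write $\beta(\cdot|\theta)=B(q_1(\theta_1),\dots,q_n(\theta_n))$ and define
\[
\pi(\cdot|m)=B(r_1(m_1),\dots,r_n(m_n)).
\]
Suppose the other senders follow $s_{-i}$. A sender who sends $m_i$ is treated as $\beta$ treats a type with interim value $r_i(m_i)$, so his expected prize is $r_i(m_i)$. Hence $(s,\pi)$ is incentive compatible and induces $\beta$. By independence and full support, every profile of scores occurs on path. \qed

\subsection{Proposition \ref{prop:classes} Proof}

\emph{Part (i).} Let $q$ be generated by a schedule $r$ and a best response $\sigma$, and let $q'$ be a compression of $q$. A \emph{contract} is a pair $(m,p)$, worth $p-c(m,\theta)$ to type $\theta$.

\emph{Step 1: removing the mixing.} Let $U(\theta)$ be type $\theta$'s payoff. He has best responses $m_1\le m_2$ such that $q(\theta)$ lies between $r(m_1)$ and $r(m_2)$. Since $r(m_j)=U(\theta)+c(m_j,\theta)$, continuity gives $s(\theta)\in[m_1,m_2]$ with $q(\theta)=U(\theta)+c(s(\theta),\theta)$.

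For another type $\tau$, the function $m\mapsto U(\theta)+c(m,\theta)-c(m,\tau)$ is monotone. At $m_j$ it equals $r(m_j)-c(m_j,\tau)\le U(\tau)$. So its value at $s(\theta)$, which is what the contract $(s(\theta),q(\theta))$ is worth to $\tau$, is at most $U(\tau)$. Thus every type weakly prefers his own contract among the contracts $(s(\theta),q(\theta))$. Adding the resulting inequalities for two types and using single crossing shows that $s$ is nondecreasing.

\emph{Step 2: least-cost messages.} Consider the profiles $s'$ such that each $s'(\theta)$ lies between $b(\theta)$ and $s(\theta)$, and
\begin{equation}\label{eq:upward}
q'(\tau)-c(s'(\tau),\tau)\ge q'(\theta)-c(s'(\theta),\tau)\qquad\text{whenever }q(\tau)<q(\theta).
\end{equation}
This set is compact. It contains $s$, because $q'$ is a compression of $q$. Choose $s'$ in it to minimize $\sum_\theta|s'(\theta)-b(\theta)|$. Let the \emph{menu} consist of the contracts $(s'(\theta),q'(\theta))$ for $\theta\in\Theta$ and the contracts $(m,0)$ for $m\in M$.

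\emph{Step 3: each type's own contract is best in the menu.} We use induction on the rank of $q(\theta)$. A contract with a prize above $q'(\theta)$ belongs to a type with a higher $q$, and (\ref{eq:upward}) says that $\theta$ does not prefer it. So consider a contract $(m,p)$ in the menu with $p\le q'(\theta)$. If $s'(\theta)=b(\theta)$, there is nothing to prove. Suppose $s'(\theta)>b(\theta)$; the other case follows by reversing the orders on $M$ and $\Theta$. If $m\ge s'(\theta)$, the contract has a weakly lower prize and a weakly higher cost. It remains to treat $m<s'(\theta)$.

Lowering $s'(\theta)$ slightly does not raise $\theta$'s own cost. By minimality, there must then be a type $\tau$ with $q(\tau)<q(\theta)$ whose constraint (\ref{eq:upward}) against $\theta$ is violated by arbitrarily small decreases of $s'(\theta)$. By continuity, this constraint binds.

We claim that $\tau<\theta$. Suppose instead that $\tau>\theta$, so that $s(\tau)\ge s(\theta)$. If $b(\tau)\le s(\theta)$, then $(s(\theta),q(\theta))$ gives $\tau$ a strictly higher prize than $(s(\tau),q(\tau))$ at no greater cost, contrary to Step 1. Hence $b(\tau)>s(\theta)\ge s'(\theta)$. But then lowering $s'(\theta)$ weakly raises $\tau$'s cost of imitating $\theta$ and cannot violate his constraint. This proves the claim.

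By the induction hypothesis, $\tau$ weakly prefers his own contract to $(m,p)$. He is indifferent between his own contract and $\theta$'s. Therefore
\[
q'(\theta)-p\ge c(s'(\theta),\tau)-c(m,\tau)\ge c(s'(\theta),\theta)-c(m,\theta),
\]
where the second inequality is single crossing. This completes the induction.

By Step 3, types with the same message $s'$ have the same prize $q'$. So we can define a schedule by $r'(s'(\theta))=q'(\theta)$, with $r'=0$ elsewhere. The strategy $s'$ is a best response to it, and $q'\in Q^p$.

\emph{Part (ii).} Under any schedule, two messages used by best responses have prizes at most $k$ apart, since costs lie in $[0,k]$. So every $q\in Q$ has $\max q-\min q\le k$. Conversely, honesty is a best response to any schedule with this property. Hence
\[
Q=Q^p=\{q\in[0,1]^\Theta:\max q-\min q\le k\},
\]
which is closed under compression.

\emph{Part (iii).} A best response maximizes $r$ over the messages available to each type. Any such maximizer also maximizes $h\circ r$ when $h$ is nondecreasing. \qed

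\subsection{Corollary \ref{cor:free} Proof}
Fix a sender, with schedule $r$ and interim rule $q^0$ under the given pair. All messages used by type $\theta$ are free and optimal, so they all give the prize $q^0(\theta)$. Pick one and call it $s(\theta)$. For any nondecreasing, $1$-Lipschitz $h$ and any $m$,
\[
h(r(m))-h(r(s(\theta)))\le\max\{0,\,r(m)-r(s(\theta))\}\le c(m,\theta).
\]
So $s$ is a best response to $h\circ r$, and every compression of $q^0$ is generated by the costless strategy $s$. Apply Theorem \ref{thm:main}, using these strategies in Lemma \ref{lem:scores}. \qed

\subsection{Theorem \ref{thm:converse} Proof}

Both converses use the following lemma. Functions on $[0,1]$ are applied to vectors coordinate by coordinate, and $\eta\cdot q=\sum_\theta\eta(\theta)q(\theta)$.

\begin{lemma}\label{lem:separation}
Let $C\subseteq[0,1]^\Theta$ be closed and convex. Suppose $q\in C$ and $h(q)\notin C$, where $h\colon[0,1]\to[0,1]$ is continuous and nondecreasing. Then there are $p\in C$, $\eta\in\mathbb R^\Theta$ and $G\colon[0,1]\to\mathbb R$ such that
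\[
\eta\cdot p=\max_{z\in C}\eta\cdot z,\qquad G(0)\le0\le G(1),\qquad\eta\cdot G(p)<0.
\]
If $h$ is $1$-Lipschitz, then $G$ can be taken to be nondecreasing.
\end{lemma}

\begin{proof}
Since $C$ is closed, we may mix $h$ with a small multiple of the identity and assume that it is strictly increasing. This preserves the $1$-Lipschitz property. Let $f$ be the inverse of $h$ on $[h(0),h(1)]$, extended to $[0,1]$ with slope one, and let $G(t)=f(t)-t$. Then $G(0)=-h(0)\le0$ and $G(1)=1-h(1)\ge0$. If $h$ is $1$-Lipschitz, $G$ is nondecreasing.

Let $w=h(q)$, let $p$ be the point of $C$ nearest to $w$, and let $\eta=w-p\ne0$. Then $\eta\cdot(z-p)\le0$ for all $z\in C$. Since $f(w)=q$,
\[
\eta\cdot G(p)=\eta\cdot(q-p)-\sum_\theta\bigl(w(\theta)-p(\theta)\bigr)\bigl(f(w(\theta))-f(p(\theta))\bigr).
\]
The first term is nonpositive. The sum is strictly positive because $f$ is strictly increasing.
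\end{proof}

Now take a convex sender who is not compressible, with type $\theta$ and prior $\mu$. Apply the lemma to $C=Q=Q^p$ to obtain $p$, $\eta$ and a nondecreasing $G$. Let $0=t_0<t_1<\dots<t_K=1$ list the values of $p$ together with $0$ and $1$, and define $j(\theta)$ by $p(\theta)=t_{j(\theta)}$.

\emph{Step 1: finding the gap.} Let $\Delta_k=G(t_k)-G(t_{k-1})\ge0$. Since $G(0)\le0\le G(1)$, there is $\rho\in[0,1]$ with $\rho\sum_k\Delta_k=-G(0)$. Then
\[
G(p)=\sum_{k=1}^K\Delta_k\bigl[(1-\rho)\,\one\{p\ge t_k\}-\rho\,\one\{p<t_k\}\bigr].
\]
As $\eta\cdot G(p)<0$, some $k^*\in\{1,\dots,K\}$ satisfies
\begin{equation}\label{eq:gap}
\eta\cdot\one\{p\ge t_{k^*}\}<0\qquad\text{or}\qquad\eta\cdot\one\{p<t_{k^*}\}>0.
\end{equation}

\emph{Step 2: the problem.} Add $K-1$ verifiable senders with independent types $\omega_l\in\{0,1\}$, where
\[
\Pr(\omega_l=1)=\frac{t_l-t_{l-1}}{1-t_{l-1}}\in(0,1).
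\]
For $z\in\{0,1\}^{K-1}$, let $k(z)$ be the first index with $z_l=1$, or $K$ if there is none. Then $\Pr(k(\omega)\le j)=t_j$ for $j=0,\dots,K$.

An action is a pair $(x,z)\in\{0,1\}\times\{0,1\}^{K-1}$. Here $x$ records whether our sender is selected and $z$ records which of the others are. For $\delta\in(0,1/K)$, let
\[
u_R=W+\frac{\eta(\theta)}{\mu(\theta)}\,x,\qquad\text{where}\qquad W=\delta\Bigl(j(\theta)+\tfrac12-k(z)\Bigr)x+\sum_l(2\omega_l-1)z_l.
\]
This has the required form, with $v_0(x,z)=-\delta k(z)x$.

\emph{Step 3: the optimal rule.} At each type profile, $W$ has a unique maximizer: $z=\omega$, with $x=1$ if and only if $k(\omega)\le j(\theta)$. Indeed, any other $z$ loses at least $1$ in the last term and gains less than $\delta K$ in the first. Call this rule $\alpha^*$. Its interim rule for our sender is $p$.

The rule $\alpha^*$ is induced by an incentive compatible pair. Take a schedule $r$ that generates $p$ with a pure best response and is zero at unused messages. Choose $z=\omega$, and select our sender after message $m$ if and only if $t_{k(\omega)}\le r(m)$.

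A rule with interim rule $q$ for our sender pays the receiver $\E[W]+\eta\cdot q$. Among rules with $q\in C$, the rule $\alpha^*$ uniquely maximizes the first term and also maximizes the second. So it attains $V^C$ and is the only such rule that does.

\emph{Step 4: disobedience.} Fix $z$ with $k(z)=k^*$. Under $\alpha^*$, the action $(1,z)$ is recommended exactly when $\omega=z$ and $p(\theta)\ge t_{k^*}$. Replacing it by $(0,z)$ changes the receiver's payoff by at least
\[
\Pr(\omega=z)\bigl[-\eta\cdot\one\{p\ge t_{k^*}\}-\delta K\bigr].
\]
Likewise, replacing $(0,z)$ by $(1,z)$ changes it by at least
\[
\Pr(\omega=z)\bigl[\eta\cdot\one\{p<t_{k^*}\}-\delta K\bigr].
\]
By (\ref{eq:gap}), one of these is positive when $\delta$ is small, so $\alpha^*$ is not obedient. The obedient rules with $q\in C$ form a compact set that excludes $\alpha^*$. Hence $V<V^C$. \qed

\subsection{Theorem \ref{thm:graded} Proof}

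\emph{Part (i).} Take an incentive compatible pair with rule $\alpha^0$ and interim rules $q_i^0$. Let $\mathcal K_i$ be the closed convex cone of real functions on $\Theta_i$ that are increasing in $q_i^0$. Let $\bar v_i$ be the projection of $v_i$ onto $\mathcal K_i$ in $L^2(\mu_i)$. The cone contains $\bar v_i+q_i^0$. For any function $\phi$, it also contains $\bar v_i\pm\varepsilon\phi(\bar v_i)$ when $\varepsilon$ is small. The first-order conditions for the projection therefore give
\[
\E[v_iq_i^0]\le\E[\bar v_iq_i^0]\qquad\text{and}\qquad\E[v_i\mid\bar v_i]=\bar v_i.
\]
Fix an order on $A$. Let $\beta$ choose the first maximizer of $v_0(a)+\sum_i\bar v_i(\theta_i)x_i(a)$. By the equality above and independence, this is the receiver's expected payoff from $a$ given $(\bar v_1,\dots,\bar v_n)$, so $\beta$ is obedient. Its payoff is at least the payoff of $\alpha^0$ computed with $\bar v_i$ in place of $v_i$. By the inequality above, that is at least the true payoff of $\alpha^0$.

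Holding $\theta_{-i}$ fixed, the prize $x_i$ chosen by $\beta$ is nondecreasing in $\bar v_i(\theta_i)$, by revealed preference. So the interim rule $q_i$ of $\beta$ is increasing in $q_i^0$, and ordinality gives $q_i-\min q_i\in Q_i^p$.

Suppose $q_i(\theta_i)=q_i(\theta_i')$. Since prizes are monotone in $\bar v_i$, the actions chosen at these two types give the same $x_i$ at every $\theta_{-i}$. Both actions are then maximizers at both types, so the tie-breaking order makes them equal. Thus $\beta$ depends only on the interim values, and Lemma \ref{lem:scores} applies.

\emph{Part (ii).} Apply Lemma \ref{lem:separation} to $C=Q=Q^p$ to obtain $p$, $\eta$ and $G$. Let $A$ consist of $0$, $1$ and the values of $p$. For $\delta>0$, let
\[
u_R(a,\theta)=\delta\Bigl(p(\theta)a-\frac{a^2}{2}\Bigr)+\frac{\eta(\theta)}{\mu(\theta)}\,a.
\]
Up to a term independent of $a$, this is a quadratic loss.

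The first term is uniquely maximized by $a=p(\theta)$. The second has expectation $\eta\cdot q$, which is maximized on $C$ at $p$. The rule $\alpha^*$ that chooses $a=p(\theta)$ is implemented by choosing $a=r(m)$, where $r$ generates $p$ with a pure best response and is zero at unused messages. So $\alpha^*$ is the only rule with $q\in C$ that attains $V^C$.

Let $\eta_t=\eta\cdot\one\{p=t\}$. Since $\sum_tG(t)\eta_t<0$, some value $t$ of $p$ has $G(t)\eta_t<0$. As $G(0)\le0\le G(1)$, either $\eta_t>0$ and $t<1$, or $\eta_t<0$ and $t>0$. Replacing the recommendation $t$ by $t'$ changes the receiver's payoff by
\[
(t'-t)\,\eta_t-\frac{\delta}{2}\,\Pr(p(\theta)=t)\,(t'-t)^2.
\]
For small $\delta$, this is positive with $t'=1$ in the first case and with $t'=0$ in the second. So $\alpha^*$ is not obedient. By compactness, as before, $V<V^C$. \qed

\subsection{Proposition \ref{prop:learning} Proof}
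Take an incentive compatible pair for the game without records, with rule $\alpha^0$ and interim rules $q_i^0$. Treat the pairs $(\theta_i,y_i)$ that have positive probability as extended types. These are independent across senders, and the receiver's payoff still has the form (\ref{eq:payoff}).

Let $\mathcal P$ be the set of rules on extended types such that, for every $i$ and $y_i$, the function $q_i(\cdot,y_i)$ is a compression of $q_i^0$ on the types compatible with $y_i$. This set is compact and contains $\alpha^0$. By Lemma \ref{lem:entropy}, it has a monotone payoff maximizer $\beta$.

Fix a record profile $y$ and actions $a\ne b$, and replace $a$ by $b$ only when the records are $y$. For each sender $i$, only $q_i(\cdot,y_i)$ changes. Repeat Step 2 of the proof of Theorem \ref{thm:main}, with the functions $g_i^e$ replaced by
\[
\theta_i\mapsto\Pr\bigl(\text{the action is }e\text{ and the other records are }y'_{-i}\mid\theta_i,y_i\bigr).
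\]
These have the same monotonicity, because $\beta$ is monotone at every profile of the other senders' extended types. The replacement moves only the term with $e=a$ and $y'_{-i}=y_{-i}$. So the new rule lies in $\mathcal P$, and $\beta$ is obedient conditional on each $y$.

Finally, $q_i(\cdot,y_i)$ minus its minimum extends by interpolation to a compression of $q_i^0$ on all of $\Theta_i$, which lies in $Q_i^p$. Construct a schedule for each record $y_i$ as in Lemma \ref{lem:scores}, treating as unused every message sent by no type compatible with $y_i$. Since sender $i$ learns nothing about the others, the resulting scores implement $\beta$. Its payoff is at least that of $\alpha^0$. \qed

\section*{References}
\begin{description}
\item Augias, V., and E. Perez-Richet (2023). Non-market allocation mechanisms: Optimal design and investment incentives. arXiv:2303.11805.
\item Ball, I. (2025). Scoring strategic agents. \emph{American Economic Journal: Microeconomics} 17, 97--129.
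\item Ben-Porath, E., E. Dekel, and B. L. Lipman (2019). Mechanisms with evidence: Commitment and robustness. \emph{Econometrica} 87, 529--566.
\item Border, K. C. (1991). Implementation of reduced form auctions: A geometric approach. \emph{Econometrica} 59, 1175--1187.
\item Cho, I.-K., and D. M. Kreps (1987). Signaling games and stable equilibria. \emph{Quarterly Journal of Economics} 102, 179--221.
\item Dughmi, S., J. Hartline, R. Kleinberg, and R. Niazadeh (2017). Bernoulli factories and black-box reductions in mechanism design. arXiv:1703.04143.
\item Frankel, A., and N. Kartik (2022). Improving information from manipulable data. \emph{Journal of the European Economic Association} 20, 79--115.
\item Gershkov, A., J. K. Goeree, A. Kushnir, B. Moldovanu, and X. Shi (2013). On the equivalence of Bayesian and dominant strategy implementation. \emph{Econometrica} 81, 197--220.
\item Glazer, J., and A. Rubinstein (2004). On optimal rules of persuasion. \emph{Econometrica} 72, 1715--1736.
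\item Glazer, J., and A. Rubinstein (2006). A study in the pragmatics of persuasion: A game theoretical approach. \emph{Theoretical Economics} 1, 395--410.
\item Gutmann, S., J. H. B. Kemperman, J. A. Reeds, and L. A. Shepp (1991). Existence of probability measures with given marginals. \emph{Annals of Probability} 19, 1781--1797.
\item Hancart, N. (2025). The (no) value of commitment. arXiv:2510.07994.
\item Hart, S., I. Kremer, and M. Perry (2017). Evidence games: Truth and commitment. \emph{American Economic Review} 107, 690--713.
\item Kartik, N. (2009). Strategic communication with lying costs. \emph{Review of Economic Studies} 76, 1359--1395.
\item Li, Y., and X. Qiu (2023). Mechanism design under costly signaling: The value of non-coordination. arXiv:2302.09168.
\item Ouhabaz, E.-M. (1996). Invariance of closed convex sets and domination criteria for semigroups. \emph{Potential Analysis} 5, 611--625.
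\item Perez-Richet, E., and V. Skreta (2022). Test design under falsification. \emph{Econometrica} 90, 1109--1142.
\item Perez-Richet, E., and V. Skreta (2024). Score-based mechanisms. arXiv:2403.08031.
\item Riley, J. G. (1979). Informational equilibrium. \emph{Econometrica} 47, 331--359.
\item Sher, I. (2011). Credibility and determinism in a game of persuasion. \emph{Games and Economic Behavior} 71, 409--419.
\item Spence, M. (1973). Job market signaling. \emph{Quarterly Journal of Economics} 87, 355--374.
\item Whitmeyer, M. (2019). Bayesian elicitation. arXiv:1902.00976 (references are to the revised version).
\end{description}

\end{document}
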